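# Permuted Regression in $\mathbb R^d$ without Monotonicity: a sharp noise threshold and minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In permuted regression we observe design points $X_1,\dots,X_n\in\mathbb R^d$ and, in unknown order, noisy values of an unknown map $f^*$ at these points. The nonparametric theory assumes that $f^*$ is monotone or, following Slawski and Sen [arXiv:2201.03528], cyclically monotone. We show that for generic designs this assumption can be dropped, and we find the noise level at which it can no longer be dropped. Let $d\ge2$ and let $f^*$ be any bi-Lipschitz map of Hölder smoothness $\alpha>1$. If the noise level is $\sigma=n^{-s}$, consistent estimation is possible for $s>1/(2\alpha-2+d)$ and impossible for $s<1/(2\alpha-2+d)$. At the threshold, the noise mixes each response with polynomially many others. Below it we determine the minimax exponent, which has four regimes, and attain it in polynomial time. The permutation can be recovered at the same noise exponents as when $f^*$ is known. Consistency up to the threshold does not require knowledge of the noise distribution.

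## 1 Introduction

The matchmaking problem of DeGroot, Feder and Goel [1] asks how to pair two sets of measurements on the same individuals after the labels have been lost. In its regression form we observe $\mathcal X_n=\{X_i\}_{i=1}^n\subset\mathbb R^d$ and

$$Y_j=f^*(X_{\pi^*(j)})+\sigma\epsilon_j,\qquad 1\le j\le n. \tag{1}$$

Both the map $f^*:\mathbb R^d\to\mathbb R^d$ and the permutation $\pi^*$ are unknown, and the design is treated as fixed. Unless stated otherwise, $\sigma$ is known and the $\epsilon_j$ are i.i.d. $N(0,I_d)$. As in Slawski and Sen [2], there are two tasks:

**(T1)** *Permutation recovery*: infer $\pi^*$.

**(T2)** *Denoising*: estimate $\{f^*(X_i)\}_{i=1}^n$.

The basic question posed in [2] is which classes of maps admit consistent solutions. That paper shows that gradients of smooth, strongly convex functions do. It also gives an example in which smoothness alone does not suffice, even without noise. Here we show that for almost all designs smoothness and invertibility do suffice, up to a noise level that we identify.

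**Applications.** Model (1) describes non-rigid registration of point clouds [3], and the recovery of a flow from two snapshots of indistinguishable tracer particles [4, 5]. Such maps rotate and shear, so they are rarely gradients. The model also describes linkage attacks on data that have been transformed, perturbed and stripped of identifiers.

**Summary of contributions and related work.** For bi-Lipschitz maps of smoothness $\alpha>1$ in dimension $d\ge2$, the critical noise level is

$$\sigma_*=n^{-s_*},\qquad s_*=\frac1{2\alpha-2+d}.$$

1. Below $\sigma_*$, a polynomial-time estimator recovers $f^*$ uniformly. Above $\sigma_*$, every estimator has risk bounded away from zero (Theorem 1).
2. We determine the minimax exponent for (T2) throughout the range below the threshold (Theorem 2).
3. Task (T1) can be solved at the same noise exponents as for known $f^*$ (Proposition 1).
4. Consistency up to $\sigma_*$ requires only a bound on the scale of the noise (Proposition 2).

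Nonparametric results for permuted and unlinked data assume monotonicity when $d=1$ [6, 7, 8, 9] and cyclical monotonicity when $d>1$ [2]. They hold for fixed $\sigma$, with logarithmic rates under Gaussian noise. Durot and Mukherjee [9] let $\sigma\to0$ and found that permuted data can be more informative than unlinked data, that is, than two independent samples. Without monotonicity the difference is much larger, since unlinked data do not even identify $f^*$.

It is known that generic designs identify *linear* maps [10, 11, 12]. Matching thresholds are also known when the map is known [13, 14] or lies in a parametric family, such as rotations [15, 16] or scalings and shifts [17]. We are not aware of an earlier consistency theorem for (1) over a nonparametric class without an order constraint.

Our estimator compares filtered images of the two clouds on small windows. This idea comes from particle image velocimetry, where error formulas for it have been derived [4, 5]. We add a high-pass filter and an exhaustive local search, and prove guarantees that are uniform over $f^*$.

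The lower bounds compare two *permutation mixtures*, in the terminology of Han and Niles-Weed [18], who compare such a mixture with its i.i.d. counterpart. For sums of indicators, the principle that matching moments makes exchangeable laws close is due to Roos [19]; see also [20]. Our way of correcting a point cloud by a smooth map is modelled on Moser's construction for densities [21].

**Paper outline.** Section 2 describes the estimator, Section 3 states the results, and Section 4 concludes. Appendix A proves the upper bounds and Appendix B the lower bounds.

**Notation.** We write $\Omega=[0,1]^d$ and $\ell=\log n$. The Euclidean norm is $|\cdot|$, and $B(x,r)$ is a closed ball. The norm $\|g\|_{C^\beta}$ is the largest of the sup norms of the partial derivatives of order less than $\beta$ and the Hölder seminorms, with exponent $\beta-\lceil\beta\rceil+1$, of those of order $\lceil\beta\rceil-1$. Constants $c,C$ and those hidden in $\lesssim$ and $\asymp$ do not depend on $n$, $f^*$ or $\pi^*$. All statements are for large $n$.

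## 2 Estimation strategy

Fix $d\ge2$, $\alpha>1$ and $L\ge2$, and put $q=\lceil\alpha\rceil-1$. Let $\mathcal F$ be the class of bijections $f$ of $\mathbb R^d$ satisfying (A1) and (A2).

**(A1)** $|f(0)|\le L$, and $L^{-1}|x-x'|\le|f(x)-f(x')|\le L|x-x'|$ for all $x,x'$.

**(A2)** $\|Df\|_{C^{\alpha-1}}\le L$.

Our assumption on the design is the following.

**(A3)** $\mathcal X_n$ is a realization of $n$ independent draws from an unknown density $\mu$ on $\Omega$, with $\mu\ge1/L$ and $\|\mu\|_{C^{\alpha-1}}\le L$.

A statement holds *for generic designs* if it holds on a set of designs whose probability under (A3) tends to one. The design is then frozen, and $f^*$ may depend on it.

**Remark 1 (What monotonicity is for).** If $S$ preserves $\mu$, then $f$ and $f\circ S$ give the responses the same marginal law. They cannot be distinguished from unlinked samples, even when $\sigma=0$. Cyclical monotonicity removes this ambiguity by selecting one representative, as in Brenier's polar factorization [22]. The negative example in [2] uses an equispaced design, which is itself invariant under such a map. A generic design has no such symmetry.

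### 2.1 The design as a fingerprint

The following heuristic explains the threshold. In cells of side $h\gtrsim\sigma$, the counts of design points have relative fluctuations of order $(nh^d)^{-1/2}$. This irregular pattern is carried over to the responses and survives the noise.

The map adds a pattern of its own, because its Jacobian can vary by $h^{\alpha-1}$ at scale $h$. The design's pattern dominates when $(nh^d)^{-1/2}\gg h^{\alpha-1}$, that is, when $h\ll\sigma_*$. Moreover, $f^*$ is within $h$ of a polynomial on windows of side $h^{1/\alpha}$. Since $\alpha>1$, such a window contains many cells, so its pattern can be recognized.

### 2.2 Local pattern matching

Put $\kappa=2+4\alpha/d$, and define a resolution $h$, an effective sample size $m$ and a window size $w$ by

$$h=\ell^{\kappa}\max(\sigma,n^{-\alpha/d}),\qquad m=\min(n,h^{-d}),\qquad w=(h^2/m)^{1/(2\alpha+d)}.$$

Fix a nonzero smooth function $K_0$, supported in $B(0,1)$ and orthogonal to all polynomials of degree less than $q$. With $\bar\epsilon=\epsilon\,\mathbf 1\{|\epsilon|\le\ell\}$, let

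$$K(z)=\mathbf E\,K_0(z-\sigma\bar\epsilon/h).$$

A *candidate* consists of a center $x_P$ and a polynomial map $P(x)=\sum_{|\gamma|\le q}a_\gamma(x-x_P)^\gamma$ such that:

- $x_P$ and all $a_\gamma$ lie in the grid $n^{-\alpha^2/d}\mathbb Z^d$, and $|a_\gamma|\le2L(1+\sqrt d)$;
- the singular values of $DP(x_P)$ lie in $[1/(2L),2L]$;
- $U_P:=B(x_P,10Lw)\subset\Omega$.

Let $\mathcal P(y_0)$ be the set of candidates with $|P(x_P)-y_0|\le h$, and let $\Lambda(y_0)=h\mathbb Z^d\cap B(y_0,w)$. The filtered clouds are

$$A_P(y)=\sum_{i:\,X_i\in U_P}K\Big(\frac{y-P(X_i)}h\Big),\qquad A_Y(y)=\sum_{j=1}^nK_0\Big(\frac{y-Y_j}h\Big).$$

Set $R_0=L^2(\sqrt d+14)+\sqrt d$ and $R_1=3\sqrt d\,LR_0$. Fix a smooth $\chi\ge0$ that equals $1$ on $B(0,1)$ and vanishes outside $B(0,2)$.

**Algorithm 1.**

1. Accept $y_0\in w\mathbb Z^d$ if every point of $w\mathbb Z^d\cap B(y_0,R_0w)$ is within distance $w$ of some $Y_j$.
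2. For each accepted $y_0$, let $\widehat P_{y_0}$ minimize $\sum_{y\in\Lambda(y_0)}(A_P(y)-A_Y(y))^2$ over $P\in\mathcal P(y_0)$.
3. Let $\widehat f(x)$ be the average of the $\widehat P_{y_0}(x)$ with weights $\chi\big((x-x_{\widehat P_{y_0}})/(R_1w)\big)$. Set $\widehat f(x)=0$ if this is undefined.
4. Let $\widehat\pi$ minimize $\sum_j|Y_j-\widehat f(X_{\pi(j)})|^2$ over permutations $\pi$.

**Computation.** There are polynomially many candidates, and step 4 is a linear assignment problem. The algorithm therefore uses $n^{O(1)}$ operations and kernel evaluations, and needs no initial alignment. The degree of the polynomial depends on $\alpha$ and $d$ and is large. We do not claim that the exhaustive search is practical.

## 3 Main results

Fix $\nu\ge1$. "With high probability" means with probability at least $1-n^{-\nu}$ over the noise. Constants may depend on $\nu$.

### 3.1 Permutation recovery

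**Proposition 1.** *Let $s>1/d$ and $0\le\sigma\le n^{-s}$. For generic designs, every $f^*\in\mathcal F$ and every $\pi^*$, with high probability*

$$\max_j|X_{\widehat\pi(j)}-X_{\pi^*(j)}|\le C\sigma\sqrt{\log n}.$$

*In particular, $\widehat\pi=\pi^*$ if $\min_{i<j}|X_i-X_j|>C\sigma\sqrt{\log n}$.*

**Discussion.** The separation condition has the same form as in [2, Proposition 2], but no convex potential is assumed. Under (A3), the expected number of pairs at distance at most $t$ is $O(n^2t^d)$. Hence recovery is exact if $\sigma\sqrt{\log n}=o(n^{-2/d})$, and the fraction of errors vanishes for every $s>1/d$. The exponents $2/d$ and $1/d$ are the thresholds found, for Gaussian designs, when the map is known [14, 15].

### 3.2 Denoising

The minimax risk for (T2) at a given design is

$$\mathcal R(\mathcal X_n,\sigma)=\inf_{\widehat\theta}\ \sup_{f^*\in\mathcal F,\ \pi^*}\ \mathbf E\,\frac1n\sum_{i=1}^n|\widehat\theta_i-f^*(X_i)|^2 .$$

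**Theorem 1 (Threshold).**

*(i) Let $0\le\sigma\le\sigma_*/\ell^{\kappa+1}$, and put $r_n=\ell\,w^\alpha+h^\alpha\sqrt{nh^d}$. Then $r_n=o(h)$. For generic designs, every $f^*\in\mathcal F$ and every $\pi^*$, with high probability*

$$\sup_\Omega|\widehat f-f^*|\lesssim r_n,\qquad \sup_\Omega\|D\widehat f-Df^*\|\lesssim r_n/w.$$

*(ii) Let $\mu$ be uniform, $s<s_*$ and $\sigma\ge n^{-s}$. For generic designs, $\mathcal R(\mathcal X_n,\sigma)\ge c$, where $c>0$ depends only on $\alpha$ and $d$.*

**Theorem 2 (Minimax exponent).** *Let $\mu$ be uniform and $\sigma=n^{-s}$ with $s>s_*$. Then*

$$\frac{\log\mathcal R(\mathcal X_n,\sigma)}{\log n}\longrightarrow-2\rho(s)\quad\text{in probability},$$

*where*

$$\rho(s)=\begin{cases}\min\Big\{\big(\alpha+\frac d2\big)s-\frac12,\ \dfrac{\alpha(d+2)}{2\alpha+d}\,s\Big\},& s_*<s\le1/d,\\[2ex] \dfrac{\alpha(2s+1)}{2\alpha+d},&1/d\le s\le\alpha/d,\\[2ex] s,&s\ge\alpha/d.\end{cases}$$

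*The upper bound holds for every $\mu$ in (A3), and is attained in polynomial time.*

**Discussion.** The root mean squared error behaves as follows, up to factors $n^{o(1)}$.

- For $s\ge\alpha/d$ it is $\sigma$, and for $1/d\le s\le\alpha/d$ it is $(\sigma^2/n)^{\alpha/(2\alpha+d)}$. These are the rates with $\pi^*$ known, so losing the labels costs nothing in the exponent.
- For $s<1/d$, one term is $(\sigma^2/\sigma^{-d})^{\alpha/(2\alpha+d)}$. This is the classical rate with $n$ replaced by $\sigma^{-d}$, the number of cells that the noise leaves distinguishable.
- The other term, $\sigma^\alpha\sqrt{n\sigma^d}$, dominates near the threshold. It is the largest displacement that the fine structure of $f^*$ can conceal.

Since $\rho(s)\to s_*$ as $s\downarrow s_*$, the error jumps at the threshold from about $\sigma_*$ to a constant. At that point a ball of radius $\sigma_*$ contains about $n^{(2\alpha-2)/(2\alpha-2+d)}$ design points. For example, if $d=\alpha=2$, the threshold is $n^{-1/4}$, whereas neighbouring points are $n^{-1/2}$ apart.

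**Unknown noise distribution.** Relaxing knowledge of the noise law is the first open problem listed in [2]. Below the threshold, a bound on its scale is enough.

**Proposition 2.** *Let the $\epsilon_j$ be i.i.d. from any law with $\mathbf P(|\epsilon|>t)\le2e^{-t^2/L}$ for all $t$. Run Algorithm 1 with $K_0$ in place of $K$. Then Theorem 1(i) holds with $r_n+\sigma\ell^{3/2}$ in place of $r_n$.*

**Proof techniques.** For the upper bound, all probabilistic statements about the design concern only the polynomially many candidates. This makes the result uniform over $f^*$.

The lower bounds rest on a property of symmetric tests. The gradient of the acceptance probability with respect to the $i$-th center is, up to a negligible error, the gradient of a *single* spline evaluated at that center (Lemma 5). Motions of the cloud that preserve all spline averages are therefore invisible. We twist the design by a volume-preserving map, and then restore its spline averages by a small smooth correction. Above the threshold, the corrected map stays in $\mathcal F$ even for a twist of constant size.

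## 4 Conclusion

For generic designs, permuted regression needs no shape constraint below the noise level $n^{-1/(2\alpha-2+d)}$. Above it, smoothness and invertibility are insufficient, and a further restriction such as the one in [2] is needed. Several questions remain open.

(I) *The critical window.* Our lower bounds are sharp only up to factors $n^{o(1)}$, and we do not treat $s=s_*$.

(II) *Maps chosen before the design.* If $f^*$ is fixed before $\mathcal X_n$ is drawn, our upper bounds still hold. The map constructed for Theorem 1(ii) depends on $\mathcal X_n$, so the threshold in that formulation may be higher.

(III) *Other classes.* We do not treat non-injective maps, unequal dimensions, or adaptation to $\alpha$.

## Appendix A. Proofs of the upper bounds

Assume $\sigma\le\sigma_*/\ell^{\kappa+1}$, so that $h\le\sigma_*/\ell$. Write $f=f^*$, $\lambda=nh^d$ and $M=mw^d$. Then

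$$M=(h/w^\alpha)^2=(m^\alpha h^d)^{2/(2\alpha+d)}\ge\ell^4 .$$

If $m=n$, the inequality follows from the choice of $\kappa$. If $m=h^{-d}$, then $M$ exceeds a positive power of $n$. Consequently $nw^d\ge\ell^4$, $(w/h)^d\ge\ell^4$, $w^\alpha=o(h)$, and

$$r_n/h\le1/\ell+(h/\sigma_*)^{\alpha-1+d/2}\to0.$$

The kernel $K$ vanishes outside the open ball of radius $2$ and is orthogonal to polynomials of degree less than $q$. Also $K-K_0=O(\sigma\ell/h)=o(1)$ in $C^1$.

Since $w\to0$, each candidate $P$ is $3L$-bi-Lipschitz on $U_P$, and $P(U_P)\supset B(P(x_P),3w)$. The image of $\mu|_{U_P}$ under $P$ has a density with bounded $C^{\alpha-1}$ norm on that ball. Taylor expansion of this density gives

$$\Big|n\int_{U_P}K\Big(\frac{y-P(x)}h\Big)\mu(x)\,dx\Big|\lesssim\lambda h^{\alpha-1}\qquad\text{if }|y-P(x_P)|\le2w. \tag{2}$$

For two candidates $P,Q$, put

$$\phi_y^{P,Q}(x)=K\Big(\frac{y-P(x)}h\Big)\mathbf 1_{U_P}(x)-K\Big(\frac{y-Q(x)}h\Big)\mathbf 1_{U_Q}(x).$$

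Its support lies in two balls of radius $Ch$. When $y_0$ is fixed, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\mathbb R^{\Lambda(y_0)}$.

### A.1 Properties of a generic design

For $P,Q\in\mathcal P(y_0)$, let $V=B(x_Q,w/(8L))$. Define $\Delta(P,Q)=\sup_V|P-Q|$ if $|x_P-x_Q|\le6Lw$, and $\Delta(P,Q)=\infty$ otherwise. If $\Delta<\infty$, equivalence of norms on polynomials gives, for any fixed $C$,

$$|P-Q|+w\|DP-DQ\|\lesssim\Delta\quad\text{on }B(x_Q,Cw). \tag{3}$$

**Lemma 1 (Fingerprint).** *For generic designs, all $y_0\in w\mathbb Z^d$ and all $P,Q\in\mathcal P(y_0)$,*

$$\|A_P-A_Q\|^2\gtrsim\delta^2nw^d,\qquad\delta:=\min\{1,\Delta(P,Q)/h\}.$$

*Proof.* Fix $y_0,P,Q$ with $\delta>0$, and write $\phi_y=\phi_y^{P,Q}$ for $y\in\Lambda(y_0)$. The first term of $\phi_y$ vanishes outside $B(x_P,4Lw)$, and the second outside $B(x_Q,4Lw)$. If $\Delta<\infty$, both balls lie in $U_P\cap U_Q$. Hence (3) gives $\|\phi_y\|_\infty\lesssim\delta$ in all cases.

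*Step 1: $\int\phi_y^2\gtrsim\delta^2h^d$ for at least $c(w/h)^d$ points $y\in\Lambda(y_0)$.* If $\Delta=\infty$, put $V'=V$. Otherwise, (3) provides a ball $V'\subset V$ of radius $cw$ on which $|P-Q|\ge\Delta/2$. The set $Q(V')$ lies in $B(y_0,w)$ and contains a ball of radius $\gtrsim w$. So at least $c(w/h)^d$ points $y\in\Lambda(y_0)$ satisfy $B(y,11h)\subset Q(V')$. For such $y$, change variables to $z=(y-Q(x))/h$, with $|z|\le11$.

If $\Delta\ge8h$, including $\Delta=\infty$, then $\phi_y=-K(z)$ for $|z|\le2$, and the claim follows.

If $\Delta<8h$, then $\phi_y=K(z-u(z))-K(z)$, where $u=(P-Q)/h$. By (3), $u(z)=u_0+O(\delta h/w)$ for a constant vector $u_0$ with $\delta/2\le|u_0|\le8$. Since $h/w\to0$, it suffices to show that

$$\|K(\cdot-u_0)-K\|_{L^2}\gtrsim|u_0|\qquad\text{for }|u_0|\le8.$$

This holds for $K_0$ by compactness, because a nonzero compactly supported function has no period and no vanishing directional derivative. It then holds for $K$, because $K\to K_0$ in $C^1$.

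*Step 2: anti-concentration.* Replace the design by a Poisson process of intensity $n\mu$, and put $Z_y=\sum_i\phi_y(X_i)=A_P(y)-A_Q(y)$. For $y$ as in Step 1, we claim that

$$\mathbf P\big(Z_y^2\ge c\,\delta^2\max(1,\lambda)\big)\ge c\min(1,\lambda). \tag{4}$$

Suppose $\lambda\le1$. The bounds on $\phi_y$ show that $|\phi_y|\ge c\delta$ on a set of volume $\gtrsim h^d$. With probability $\gtrsim\lambda$, exactly one point falls in the support of $\phi_y$, and it falls in this set.

Suppose $\lambda>1$, and let $Z_y'$ be an independent copy of $Z_y$. Then $Z_y-Z_y'$ is centered, with variance $v=2n\int\phi_y^2\mu\gtrsim\delta^2\lambda$. Its fourth moment is $3v^2+2n\int\phi_y^4\mu\lesssim v^2$. The Paley–Zygmund inequality gives $\mathbf P(|Z_y-Z_y'|^2\ge v/2)\ge c$, which implies (4).

*Step 3: independence.* Since $P$ and $Q$ are Lipschitz, the support of each $\phi_y$ meets boundedly many of the others. We can therefore retain $\gtrsim(w/h)^d$ points from Step 1 with disjoint supports. The corresponding $Z_y$ are independent.

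Note that $(w/h)^d\min(1,\lambda)=M$. By Chernoff's bound, at least $cM$ of the events in (4) occur, except with probability $e^{-cM}$. In that case $\sum_yZ_y^2\gtrsim\delta^2M\max(1,\lambda)=\delta^2nw^d$.

Conditioning the Poisson process to have $n$ points multiplies the failure probability by $O(\sqrt n)$. There are $n^{O(1)}$ triples $(y_0,P,Q)$, and $M\ge\ell^4$, so a union bound finishes the proof. ∎

**Lemma 2.** *Generic designs have the following properties.*

*(a) A ball of radius $Ch$ contains $O(\lambda+\ell)$ design points, and a ball of radius $Cw$ contains $O(nw^d)$. Every ball of radius $w/(2L)$ inside $\Omega$ contains at least one.*

*(b) If $\lambda\ge\ell$, then for all candidates $P,Q$ and all $y\in h\mathbb Z^d$, the function $\phi=\phi_y^{P,Q}$ satisfies*

$$\Big|\sum_i\phi(X_i)-n\int\phi\,\mu\Big|\lesssim\|\phi\|_\infty\sqrt{\lambda\ell}.$$

*Proof.* For (a), apply Chernoff's bound to the cubes of grids with sides $h$ and $cw$. For (b), apply Bernstein's inequality, using $n\int\phi^2\mu\lesssim\lambda\|\phi\|_\infty^2$. In both cases the union bound is over $n^{O(1)}$ events. ∎

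From now on we fix a design with the properties in Lemmas 1 and 2. Neither lemma involves $f$.

### A.2 Approximation of the true pattern

If $B(f^{-1}(y),11Lw)\subset\Omega$, let $Q_y$ be the Taylor polynomial of $f$ of degree $q$ at the grid point nearest to $f^{-1}(y)$, with coefficients rounded to the grid. The mesh is at most $h^\alpha$. Hence $Q_y\in\mathcal P(y)$ and, for $|x-x_{Q_y}|\le1$,

$$|f-Q_y|(x)\lesssim h^\alpha+|x-x_{Q_y}|^\alpha,\qquad\|Df-DQ_y\|(x)\lesssim h^\alpha+|x-x_{Q_y}|^{\alpha-1}. \tag{5}$$

Put $A_f(y)=\sum_iK((y-f(X_i))/h)$.

**Lemma 3.** *If $B(f^{-1}(y_0),12Lw)\subset\Omega$ and $Q=Q_{y_0}$, then $\|A_f-A_Q\|\lesssim(r_n/h)\sqrt{nw^d}$.*

*Proof.* Let $y\in\Lambda(y_0)$. By (5) and $w^\alpha=o(h)$, only points with $|f(X_i)-y|\le3h$ contribute to $A_f(y)$, $A_Q(y)$ or $A_{Q_y}(y)$. These points lie in $U_Q\cap U_{Q_y}$. Let $n_y$ be their number. Lemma 2(a) gives $n_y\lesssim\lambda+\ell$ and $\sum_yn_y\lesssim nw^d$.

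If $\lambda<\ell$, we use $|A_f-A_Q|(y)\lesssim n_yw^\alpha/h$. This gives $\|A_f-A_Q\|^2\lesssim\ell\,(w^\alpha/h)^2nw^d$.

If $\lambda\ge\ell$, we pass through $Q_y$. At the contributing points $|f-Q_y|\lesssim h^\alpha$, so

$$|A_f-A_{Q_y}|(y)\lesssim\lambda h^{\alpha-1}.$$

Also $\|\phi_y^{Q_y,Q}\|_\infty\lesssim w^\alpha/h$. Lemma 2(b) and (2) therefore give

$$|A_{Q_y}-A_Q|(y)\lesssim(w^\alpha/h)\sqrt{\lambda\ell}+\lambda h^{\alpha-1}.$$

Thus $|A_f-A_Q|(y)\lesssim\sqrt\lambda\,r_n/h$. Square this and sum over the $O((w/h)^d)$ points of $\Lambda(y_0)$. ∎

### A.3 Proof of Theorem 1(i)

With high probability $\max_j|\epsilon_j|\lesssim\sqrt\ell$. We work on this event, on which $\epsilon_j=\bar\epsilon_j$ and $\sigma|\epsilon_j|=o(h)$.

*Accepted points are interior.* Let $x_0=f^{-1}(y_0)$ and suppose that $B(x_0,12Lw)\not\subset\Omega$. Moving $x_0$ outward along a coordinate axis by $L(\sqrt d+14)w$ gives a point $x'$ at distance at least $L(\sqrt d+2)w$ from $\Omega$. The point of $w\mathbb Z^d$ nearest to $f(x')$ lies in $B(y_0,R_0w)$, and its distance from $f(\Omega)$ exceeds $2w$. Hence $y_0$ is rejected, and Lemma 3 applies to every accepted point.

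*Accepted points cover $\Omega$.* If $B(x_0,L(R_0+1)w)\subset\Omega$, then $y_0$ is accepted, by the last assertion of Lemma 2(a). It follows that every $x\in\Omega$ is within $2\sqrt d\,LR_0w$ of $f^{-1}(y_0)$ for some accepted $y_0$.

*The noise.* Let $\bar A_Y$ be $A_Y$ computed with the errors $\bar\epsilon_j$, so that $\mathbf E\bar A_Y=A_f$. For a fixed unit vector $g\in\mathbb R^{\Lambda(y_0)}$, the quantity $\langle g,\bar A_Y-A_f\rangle$ is a sum of independent centered terms. The term belonging to $X_i$ is bounded by

$$C\Big(\sum_{y:\,|y-f(X_i)|\le2h}g(y)^2\Big)^{1/2}.$$

By Lemma 2(a), the squares of these bounds sum to $O(\lambda+\ell)$. Apply Hoeffding's inequality to the $n^{O(1)}$ directions $A_P-A_Q$. With high probability, for all $y_0$ and all $P,Q\in\mathcal P(y_0)$,

$$|\langle A_P-A_Q,A_Y-A_f\rangle|\lesssim\|A_P-A_Q\|\sqrt{(\lambda+\ell)\ell}\lesssim\|A_P-A_Q\|\,\frac{r_n}h\sqrt{nw^d}. \tag{6}$$

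The last step uses $(\lambda+\ell)/(nw^d)\le2\ell/M$ and $M=(h/w^\alpha)^2$.

*Local estimates.* Let $y_0$ be accepted, and write $\widehat P=\widehat P_{y_0}$ and $Q=Q_{y_0}$. Minimality of $\widehat P$ gives

$$\|A_{\widehat P}-A_Q\|^2\le2\langle A_{\widehat P}-A_Q,\,A_Y-A_Q\rangle .$$

By (6) and Lemma 3, $\|A_{\widehat P}-A_Q\|\lesssim(r_n/h)\sqrt{nw^d}$. Lemma 1 then gives $\min\{1,\Delta/h\}\lesssim r_n/h\to0$. Therefore $|x_{\widehat P}-x_Q|\le6Lw$ and $\Delta(\widehat P,Q)\lesssim r_n$. By (3) and (5),

$$|\widehat P-f|+w\|D\widehat P-Df\|\lesssim r_n\quad\text{on }B(x_{\widehat P},2R_1w).$$

*Gluing.* Each center $x_{\widehat P}$ is within $7Lw$ of $f^{-1}(y_0)$, and the points $f^{-1}(y_0)$ are $w/L$-separated. So the weights in step 3 have bounded overlap. By the covering property, their sum is at least $1$ on $\Omega$. The normalized weights thus have gradients $O(1/w)$, and both bounds follow. ∎

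### A.4 Proof of Proposition 1

Assume without loss of generality that $\pi^*$ is the identity. Choose $s'$ with $1/d<s'<\min(s,\alpha/d)$, and put $R=n^{-s'}$, so that $h=o(R)$. The probability that some ball of radius $R$ contains more than $k_0$ design points is at most $n(CnR^d)^{k_0}$. This tends to zero for a large constant $k_0$, so we may assume that no such ball exists.

Put $z_i=\widehat f(X_i)$ and $u_i=(f-\widehat f)(X_i)$. By Theorem 1(i), $\widehat f$ is $2L$-bi-Lipschitz on $\Omega$, and

$$|u_i+\sigma\epsilon_i|\le h,\qquad|u_i-u_j|\le o(1)\,|z_i-z_j|.$$

Consider a cycle of $\widehat\pi$ of length $k$, and write $t_i=z_{\widehat\pi(i)}-z_i$. Replacing $\widehat\pi$ by the identity on this cycle cannot lower the cost. Hence, summing over the cycle,

$$\sum|t_i|^2\le2\sum\langle u_i+\sigma\epsilon_i,t_i\rangle. \tag{7}$$

In particular $\sum|t_i|^2\le4kh^2$.

If $k>k_0$, any $k_0$ consecutive steps have total length at least $R/(2L)$. Then $\sum|t_i|^2\ge kR^2/(2Lk_0)^2$, a contradiction.

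So $k\le k_0$. Since $\sum t_i=0$, we may subtract one fixed $u_{i_1}$ from all the $u_i$ in (7). This shows that $\sum\langle u_i,t_i\rangle\le o(1)\sum|t_i|^2$. Thus (7) gives $\sum|t_i|^2\lesssim\sigma^2\max_i|\epsilon_i|^2\lesssim\sigma^2\ell$. ∎

### A.5 Proof of Proposition 2

Let $K$ be the kernel defined by the true noise law, and let $A_P^0$ be $A_P$ computed with $K_0$. Lemma 1 holds for $A_P^0$ by the same proof, and (6) holds for the directions $A_P^0-A_Q^0$. Lemma 3 holds for $K$.

It remains to bound $\|A_Q-A_Q^0\|$. We have $\|K-K_0\|_\infty\lesssim\sigma\ell/h$, and (2) holds for both kernels. If $\lambda<\ell$, use the counting argument of Lemma 3. If $\lambda\ge\ell$, apply Bernstein's inequality to $(K-K_0)((y-Q(\cdot))/h)\mathbf 1_{U_Q}$, with a union bound over $Q$ and $y$. In both cases, for generic designs,

$$\|A_Q-A_Q^0\|\lesssim\big(\sigma\ell^{3/2}/h+\sqrt\lambda\,h^{\alpha-1}\big)\sqrt{nw^d}.$$

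Since $\kappa>2$, we have $\sigma\ell^{3/2}=o(h)$. The argument of A.3 now applies with $r_n+\sigma\ell^{3/2}$ in place of $r_n$. ∎

## Appendix B. Proofs of the lower bounds

In this appendix $\mu$ is uniform, and $h$ and $w$ denote new parameters. Draw $\pi^*$ uniformly at random. For a configuration $z=(z_1,\dots,z_n)$, let $\mathbf P_z$ be the law of $(z_{\pi^*(j)}+\sigma\epsilon_j)_{j\le n}$. These laws are exchangeable, so

$$\mathrm{TV}(\mathbf P_z,\mathbf P_{z'})=\sup_F|G(z)-G(z')|,\qquad G(z):=\mathbf E\,F(z_1+\sigma\epsilon_1,\dots,z_n+\sigma\epsilon_n),$$

where $F$ ranges over symmetric measurable functions with values in $[0,1]$.

Each $G$ is smooth and symmetric. Differentiating the Gaussian density shows that its partial derivatives of order $j$ are at most $C_j\sigma^{-j}$, and that

$$\sum_i|\nabla_iG|^2\le\sigma^{-2}, \tag{8}$$

where $\nabla_i$ is the gradient in $z_i$.

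Until B.5, assume $\sigma=n^{-s}$ with $0<s<1/d$. Fix $\eta>0$ with $s+\eta<1/d$, and put

$$h=1/\lceil n^{s+\eta}\rceil,\qquad\lambda=nh^d,\qquad k=\max(4,\lceil4/\eta\rceil).$$

Then $\lambda$ exceeds a positive power of $n$, and

$$\tau:=h^{-2}(h/\sigma)^k\lesssim n^{-3}.$$

Constants may depend on $k$.

### B.1 Gradients of symmetric tests

**Lemma 4.** *Suppose that the points $z_i$, $i\in I$, lie in a ball $B(z_0,Ch)$. Then there is a polynomial $\psi$ on $\mathbb R^d$ of degree at most $k$ such that*

$$\max_{i\in I}|\nabla_iG(z)-\nabla\psi(z_i)|\lesssim h\tau.$$

*The constant does not depend on $|I|$.*

*Proof.* Each index $i$ imposes a convex constraint on $\psi$, which ranges over a space of dimension $N=\binom{k+d}d$. By Helly's theorem, it suffices to treat the case $|I|\le N+1$.

Freeze the points outside $I$. Let $G_k$ be the Taylor polynomial of $G$ of degree $k$ in the variables $(z_i)_{i\in I}$, at the point where they all equal $z_0$. The number of variables is bounded, so

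$$|\nabla_iG(z)-\nabla_iG_k(z)|\lesssim\sigma^{-k-1}h^k\le h\tau.$$

The polynomial $G_k$ is symmetric. It is therefore a linear combination of sums $\sum z_{i_1}^{\gamma_1}\cdots z_{i_r}^{\gamma_r}$ over distinct indices, with $\sum_j|\gamma_j|\le k$. Such a sum differs from the product of the power sums $p_{\gamma_j}=\sum_{i\in I}z_i^{\gamma_j}$ by sums of the same type with fewer factors. By induction on $r$, we can write $G_k=g\big((p_\gamma)_{1\le|\gamma|\le k}\big)$ for a polynomial $g$.

Take $\psi(x)=\sum_\gamma(\partial g/\partial p_\gamma)\,x^\gamma$, with the derivatives evaluated at the given configuration. The chain rule gives $\nabla_iG_k(z)=\nabla\psi(z_i)$ for every $i\in I$. ∎

Divide $\Omega$ into cells of side $h$. Let $\mathcal S$ be the space of tensor-product splines on $\Omega$ with knots $h\mathbb Z$ and degree $k$ in each coordinate. We use the following standard facts [23]:

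- Tensor-product B-splines take values in $[0,1]$ and are supported on boxes of at most $k+1$ cells per side.
- If all coordinate degrees are at least $2$, they are $C^1$, with gradients $O(1/h)$.
- Those that do not vanish on a given cell form a basis of the polynomials of the corresponding degrees on that cell.
- Differentiation in one coordinate lowers the degree of a spline in that coordinate by one.

Consequently, every $p\in\mathcal S$ satisfies $\nabla p=\sum_eg_eE_e$ on $\Omega$ for some real coefficients $g_e$. Here each vector field $E_e$ is a coordinate unit vector times a B-spline of degree $k-1$ in that coordinate and degree $k$ in the others. We keep only those $E_e$ that are not identically zero on $\Omega$.

By local linear independence and scaling, there are smooth vector fields $b_e$ with

$$\int\langle b_e,E_{e'}\rangle=h^d\,\mathbf 1\{e=e'\},\qquad|D^jb_e|\lesssim h^{-j}\quad(j\ge0). \tag{9}$$

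Each $b_e$ is compactly supported in the interior of one cell of $\Omega$ on which $E_e$ does not vanish. The B-spline basis $\{B_j\}$ of $\mathcal S$ has scalar dual functions $\tilde b_j$ of the same kind.

Call $z\in\Omega^n$ *$\vartheta$-regular* if, for every cell $V$ and every function $g$ with $|g|+h|\nabla g|\le1$ on $V$,

$$\Big|\sum_{z_i\in V}g(z_i)-n\int_Vg\Big|\le\vartheta\lambda.$$

We take $\vartheta$ to be a sufficiently small constant. If $z$ is $2\vartheta$-regular, equivalence of norms gives, for polynomials $g$ of degree at most $k$ in each coordinate,

$$\sum_{z_i\in V}|g(z_i)|^2\asymp\lambda\sup_V|g|^2. \tag{10}$$

In particular $\sup_V|g|\lesssim\max_{z_i\in V}|g(z_i)|$. Also, (9) and (10) imply that

$$\lambda\sum_eg_e^2\lesssim\sum_i|\nabla p(z_i)|^2\qquad\text{for }p\in\mathcal S. \tag{11}$$

**Lemma 5.** *If $z$ is $2\vartheta$-regular, there is a spline $p\in\mathcal S$ with $\max_i|\nabla_iG(z)-\nabla p(z_i)|\lesssim\tau$.*

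*Proof.* For each cell $V$, let $\psi_V$ be given by Lemma 4 for the points within sup-distance $(k+3)h$ of $V$. Let $V^+$ be the box of points of $\Omega$ within sup-distance $(k+1)h$ of $V$.

Suppose that $V'$ is a cell within sup-distance $(k+2)h$ of $V$. Both $\nabla\psi_V$ and $\nabla\psi_{V'}$ approximate $\nabla_iG$ at the points $z_i\in V$. By (10), their difference is $O(h\tau)$ on $V$, and hence on $V^+$.

Take a smooth partition of unity $\{\chi_V\}$ on $\Omega$, with $\chi_V$ supported within sup-distance $h$ of $V$ and $|\nabla\chi_V|\lesssim1/h$. Put $\Psi=\sum_V\chi_V\nabla\psi_V$. On $V^+$ we have $|\Psi-\nabla\psi_V|\lesssim h\tau$ and

$$D\Psi=\sum_{V'}\chi_{V'}D^2\psi_{V'}+\sum_{V'}(\nabla\psi_{V'}-\nabla\psi_V)\otimes\nabla\chi_{V'}.$$

Thus $D\Psi-D\Psi^\top=O(\tau)$ on $\Omega$. The function $\psi(x)=\int_0^1\langle\Psi(rx),x\rangle\,dr$ satisfies

$$\nabla\psi(x)-\Psi(x)=\int_0^1r\,(D\Psi^\top-D\Psi)(rx)\,x\,dr=O(\tau).$$

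It follows that $\psi=\psi_V+\text{const}+O(h\tau)$ on $V^+$.

Let $p=\sum_j\big(h^{-d}\int\psi\,\tilde b_j\big)B_j$. The linear map $\psi\mapsto p$ reproduces polynomials of degree at most $k$, and $p|_V$ depends only on $\psi|_{V^+}$. Therefore $|\nabla p-\nabla\psi_V|\lesssim\tau$ on $V$, which proves the lemma. ∎

### B.2 Twists

Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Let $B(x^\circ,w)$ be a ball in the interior of $\Omega$. For $0\le t\le w$, let $S_t$ rotate the first two coordinates of $x-x^\circ$ by the angle $(t/w)\chi_0(|x-x^\circ|/w)$.

The maps $S_t$ form the flow of a smooth divergence-free field $u$, supported in the ball, with $|u|\le1$. They preserve volume and satisfy

$$|S_t-\mathrm{id}|\le t,\qquad\|D(S_t-\mathrm{id})\|_{C^{\alpha-1}}\lesssim tw^{-\alpha}. \tag{12}$$

Moreover $|S_tx-x|\gtrsim t$ on a fixed subset occupying a constant fraction of the ball. Note that a map equal to the identity outside $\Omega$ belongs to $\mathcal F$ once $\|D(f-\mathrm{id})\|_{C^{\alpha-1}}$ is below a small constant.

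For each $t$, the points $S_tX_i$ are i.i.d. uniform. For generic designs, the configuration $S_tX=(S_tX_i)_i$ is $\vartheta$-regular for all $t\le w$, simultaneously for any given polynomial number of balls. To see this, divide each cell into $J^d$ subcubes, with $J$ a large constant. Regularity follows if every subcube count is within a factor $1\pm1/J$ of its mean. Apply Chernoff's bound to slightly shrunken and slightly enlarged subcubes, for $t$ in a grid of mesh $n^{-2}$. Between grid values the points move by at most $n^{-2}=o(h)$, so these counts bracket the true ones.

### B.3 Concealing a twist

**Lemma 6.** *Let $S_t$ be the twist with $w=1/4$ about the center of $\Omega$. Let $0<a\le1/4$, and put $\zeta=\min(a,h)\,\ell/\sqrt\lambda$. For generic designs there is a smooth field $v$, supported in $\Omega$, with $|D^jv|\lesssim\zeta h^{-j}$ for each $j\ge0$, such that $f_1=(\mathrm{id}+v)\circ S_a$ satisfies*

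$$\mathrm{TV}(\mathbf P_X,\mathbf P_{f_1(X)})\lesssim1/n.$$

*Proof. Step 1: the change in spline averages.* Following Bogovskiĭ's formula for inverting the divergence, define

$$\Phi_e(x)=\int_\Omega\int_0^1\big\langle E_e(x'+r(x-x')),\,x-x'\big\rangle\,dr\,dx'.$$

If $\nabla p=\sum_eg_eE_e$, then $p(x)-\int_\Omega p=\sum_eg_e\Phi_e(x)$. Hence

$$\sum_ip(X_i)-\sum_ip(S_tX_i)=\sum_eg_eJ_e(t),\qquad J_e(t):=\sum_i\big[\Phi_e(X_i)-\Phi_e(S_tX_i)\big]. \tag{13}$$

For uniform $(x',r)$, the point $x'+r(x-x')$ has density at $y$ at most

$$\int_{|y-x|/\sqrt d}^\infty\varrho^{-d}\,d\varrho\lesssim|y-x|^{1-d}.$$

Let $x_e$ be a point in the support of $E_e$. Differentiating under the integral sign, we obtain

$$|\Phi_e(x)|+h|\nabla\Phi_e(x)|\lesssim\omega_e(x):=h^d(h+|x-x_e|)^{1-d}.$$

Here $\omega_e\le h$ and, since $d\ge2$, $\int_\Omega\omega_e^2\lesssim h^{d+2}\ell$. For $t\le a$ it follows that

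$$|\Phi_e(x)-\Phi_e(S_tx)|\lesssim\min(1,a/h)\,\big(\omega_e(x)+\omega_e(S_tx)\big).$$

The summands of $J_e(t)$ are thus i.i.d., centered and $O(\min(a,h))$, with variance $O(\min(a,h)^2h^d\ell)$. Also $|J_e'(t)|\lesssim n$. Bernstein's inequality, with a union bound over $e$ and a grid of mesh $a/n^2$, gives for generic designs

$$\max_e\ \sup_{t\le a}|J_e(t)|\lesssim\min(a,h)\,\ell\sqrt\lambda=\lambda\zeta. \tag{14}$$

*Step 2: restoring the averages.* For $\xi=(\xi_e)$, put $v_\xi=\sum_e\xi_eb_e$. Suppose $|\xi|_\infty\le c_0h$, with $c_0$ small. For $r\in[0,1]$, the map $\mathrm{id}+rv_\xi$ is a diffeomorphism that equals the identity near the cell boundaries. It therefore maps each cell to itself. With $x_i=S_tX_i$, define

$$H_e(\xi,t)=\frac1\lambda\sum_i\int_0^1\big\langle E_e(x_i+rv_\xi(x_i)),\,v_\xi(x_i)\big\rangle\,dr.$$

For every $p\in\mathcal S$,

$$\sum_ip(x_i+v_\xi(x_i))-\sum_ip(x_i)=\lambda\sum_eg_eH_e(\xi,t). \tag{15}$$

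We have $H(0,t)=0$. By regularity of $S_tX$ and (9),

$$\frac{\partial H_e}{\partial\xi_{e'}}=\frac1\lambda\sum_i\langle E_e,b_{e'}\rangle(x_i)+O(c_0)=\mathbf 1\{e=e'\}+O(\vartheta+c_0).$$

For each $e$, this derivative vanishes for all but boundedly many $e'$. For small $\vartheta$ and $c_0$, therefore, $D_\xi H-I$ has norm at most $1/2$ as an operator for $|\cdot|_\infty$.

Since $\zeta=o(h)$, (14) and the contraction principle show that

$$H(\xi,t)=J(t)/\lambda$$

has a unique solution $\xi(t)$ in the ball $|\xi|_\infty\le c_0h$. It satisfies $|\xi(t)|_\infty\lesssim\zeta$ and $\xi(0)=0$. By the implicit function theorem it is $C^1$ in $t$. Since $|\partial_tH_e|\lesssim1$ and $|J_e'|\lesssim n$, we have $|\xi'(t)|_\infty\lesssim n$.

*Step 3: the motion is invisible.* Let $z_i(t)=(\mathrm{id}+v_{\xi(t)})(S_tX_i)$. Then $z(0)=X$ and $|\dot z_i|\lesssim n$. The configuration $z(t)$ is $2\vartheta$-regular, because each point of $S_tX$ is moved by $o(h)$ within its own cell.

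By (13) and (15), $\sum_ip(z_i(t))=\sum_ip(X_i)$ for every $p\in\mathcal S$ and every $t$. Hence

$$\sum_i\langle\nabla p(z_i(t)),\dot z_i(t)\rangle=0\qquad\text{for all }p\in\mathcal S.$$

At each time $t$, apply this to the spline given by Lemma 5. We obtain

$$\Big|\frac d{dt}G(z(t))\Big|\lesssim\tau\sum_i|\dot z_i|\lesssim n^2\tau\lesssim1/n.$$

Integrate over $[0,a]$, take the supremum over $F$, and set $v=v_{\xi(a)}$. The bounds on $v$ follow from (9). ∎

The chain rule gives $|D^j(v\circ S_a)|\lesssim\zeta h^{-j}$. By interpolation and (12), $f_1\in\mathcal F$ whenever $a$ is below a small constant depending only on $\alpha$ and $d$, and $\zeta h^{-\alpha}\to0$.

Since $\zeta=o(a)$, generic designs satisfy $n^{-1}\sum_i|f_1(X_i)-X_i|^2\gtrsim a^2$. Le Cam's two-point method [24, Chapter 2], applied to $\mathrm{id}$ and $f_1$, now gives

$$\mathcal R(\mathcal X_n,\sigma)\ge c\,a^2\qquad\text{provided that }\zeta h^{-\alpha}\to0. \tag{16}$$

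The constant $c$ depends only on $d$.

### B.4 Proof of Theorem 1(ii)

The statistician can always add independent Gaussian noise, so $\mathcal R$ is nondecreasing in $\sigma$. We may therefore assume $\sigma=n^{-s}$ with $0<s<s_*$. Choose $\eta$ so that $s+\eta<s_*$, and let $a$ be a small constant. Then

$$\zeta h^{-\alpha}\le\frac{\ell}{h^{\alpha-1}\sqrt\lambda}=\ell\,(\sigma_*/h)^{\alpha-1+d/2}\to0,$$

and (16) applies. ∎

### B.5 Proof of Theorem 2

*Upper bound.* For $s_*<s\le\alpha/d$, the quantity $r_n$ of Theorem 1(i) equals $n^{-\rho(s)+o(1)}$, and we take $\widehat\theta_i=\widehat f(X_i)$. For $s>\alpha/d$, take $\widehat\theta_{\widehat\pi(j)}=Y_j$. By Proposition 1, its error is $O(\sigma\sqrt\ell)$ with high probability.

In both cases, project the estimates onto $B(0,L+L\sqrt d)$, which contains $f^*(\Omega)$, and take $\nu>2s$. The exceptional event then contributes $O(n^{-2s})$ to the risk, which is negligible because $\rho(s)\le s$.

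*First lower bound, for $s_*<s<1/d$.* Take $a=h^\alpha\sqrt\lambda/\ell^2$, which tends to zero. Then $\zeta h^{-\alpha}\le1/\ell$, and (16) gives

$$\mathcal R\gtrsim n^{1-(2\alpha+d)(s+\eta)}\,\ell^{-4}. \tag{17}$$

*A hypercube of twists.* For the remaining bounds, place $\asymp w^{-d}$ balls of radius $w$ in the interior of $\Omega$, at mutual distance at least $w$. In each ball apply either the identity or the twist $S_a$, where $a\le cw^\alpha$. By (12), all the resulting maps lie in $\mathcal F$.

If $nw^d\ge\ell^2$, then for generic designs each ball contains $\asymp nw^d$ design points, and its twist moves a constant fraction of them by $\gtrsim a$. Assouad's lemma [24, Chapter 2] then gives $\mathcal R\gtrsim a^2$, provided that switching the twist in one ball changes the law of the data by at most $1/2$ in total variation.

*Second lower bound, for $s_*<s<1/d$.* Take $w=\sigma^{(d+2)/(2\alpha+d)}$, so that $h=o(w)$. Let $z(t)$, $0\le t\le a$, be the configuration obtained by applying $S_t$ in one ball while the other balls keep their states. Each cell meets at most one ball. So by B.2, for generic designs all these configurations are $\vartheta$-regular.

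Let $u$ be the velocity field in the chosen ball, and let $p$ be the spline of Lemma 5 at $z(t)$. Since $u$ is divergence-free and compactly supported, $\int\langle\nabla p,u\rangle=0$. Therefore

$$\frac d{dt}G(z(t))=\sum_eg_e\Xi_e(t)+O(n\tau),\qquad\Xi_e(t):=\sum_i\langle E_e,u\rangle(S_tX_i)-n\int\langle E_e,u\rangle.$$

Only $O((w/h)^d)$ of the $\Xi_e$ are nonzero, and they do not depend on the states of the other balls. Each is Lipschitz in $t$ with constant $O(n/h)$. Bernstein's inequality, with a union bound over balls, indices $e$ and a fine grid of times, gives $|\Xi_e(t)|\lesssim\sqrt{\lambda\ell}$ for generic designs.

By (8), (11) and Lemma 5, $\lambda\sum_eg_e^2\lesssim\sigma^{-2}$. The Cauchy–Schwarz inequality now yields

$$\mathrm{TV}(\mathbf P_{z(0)},\mathbf P_{z(a)})\lesssim a\sqrt\ell\,(w/h)^{d/2}/\sigma\asymp a\sqrt\ell\,n^{\eta d/2}\,w^{-\alpha}.$$

The choice $a=w^\alpha n^{-\eta d/2}/\ell$ makes this tend to zero. Hence

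$$\mathcal R\gtrsim\sigma^{2\alpha(d+2)/(2\alpha+d)}\,n^{-\eta d}\,\ell^{-2}. \tag{18}$$

Since $\eta>0$ is arbitrarily small, (17) and (18) prove the lower bound for $s<1/d$.

*Lower bound for $s\ge1/d$.* Take

$$w=\ell\max\{(\sigma^2/n)^{1/(2\alpha+d)},\,n^{-1/d}\},\qquad a=c\,\sigma/\sqrt{nw^d}.$$

Then $nw^d\ge\ell^2$ and $a\le cw^\alpha$. Even when $\pi^*$ is revealed, switching one twist shifts a Gaussian mean by $O(a\sqrt{nw^d})$ in Euclidean norm. The total variation is therefore at most $1/2$ for small $c$. Assouad's lemma gives

$$\mathcal R\gtrsim a^2\asymp\ell^{-d}\min\{(\sigma^2/n)^{2\alpha/(2\alpha+d)},\,\sigma^2\}=n^{-2\rho(s)+o(1)}.$$

This completes the proof. ∎
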